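# Exact ghost interactions of N breathers

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

In a ghost interaction, colliding breathers leave a peak that looks like that of one breather alone. The effect has been observed for two identical breathers, as an approximate equality of heights. Here we give an exact theory for any number *N* of breathers of the focusing nonlinear Schrödinger equation. For synchronized phases, we find necessary and sufficient conditions for the collision to reproduce a single breather with its first *r* derivatives. The largest possible *r* is *N*, whatever the phases. Breathers of equal amplitude obey a parity law, and they can imitate one breather with an error exponentially small in *N* on a region of size proportional to *N*. Near the Peregrine limit, almost every collision is free of amplification on the entire space-time plane.

## 2. Introduction

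Collisions of localized waves in the focusing nonlinear Schrödinger equation (NLSE) are elastic, but the field inside the collision region depends strongly on the phases. For breathers, suitable phases give either a rogue peak [1] or near-annihilation [2,3]. A third outcome, the ghost interaction, was named in Ref. [3] and observed in an optical fiber by Xu, Gelash, Chabchoub, Zakharov and Kibler [4]. Two identical counter-propagating breathers merge into a peak of nearly the single-breather height. Ref. [4] leaves open the cases of many breathers and of asymmetric breathers.

Several related results are known. At a synchronized collision point, the field is a sum of the individual amplitudes [5], with signs fixed by the phases [6]. Synchronization at several points has been studied for breathers [7] and solitons [8]. These works do not compare the collision waveform with that of one breather. Such a comparison appears in soliton and breather shielding [9,10], where a gas reduces to one soliton or breather. Shielding, however, is a statement about the limit *N* → ∞, with eigenvalues filling a two-dimensional domain.

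Here we treat every finite *N*. We measure a ghost by the number of derivatives it shares with a single breather, and determine when each order occurs (Theorem 1). We then turn to breathers of equal amplitude (Theorem 2). Finally, we bound the field at all distances and times (Theorem 3). All results are analytical.

## 3. Method

### a. Theoretical model and breather solutions

The NLSE

$$i\psi_\xi+\tfrac12\psi_{\tau\tau}+|\psi|^2\psi=0 \tag{1}$$

is the compatibility condition of Φ_τ = UΦ and Φ_ξ = VΦ, where J = diag(1, −1) and

$$U=-i\lambda J+Q,\qquad V=\lambda U+\tfrac i2J(Q_\tau-Q^2),\qquad Q=\begin{pmatrix}0&\psi\\-\psi^*&0\end{pmatrix}.$$

Take N ≥ 2 distinct eigenvalues

$$\lambda_j=a_j+ib_j=i\,\frac{1+\zeta_j^2}{1-\zeta_j^2},\qquad 0<|\zeta_j|<1 .$$

Thus b_j > 0 and λ_j ≠ i. In the notation of Ref. [4], ζ = (Re^{iα} − 1)/(Re^{iα} + 1) and b = ½(R + 1/R) cos α. The eigenfunctions of the plane wave e^{iξ} are

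$$\Phi_j=e^{i\xi J/2}\begin{pmatrix}\zeta_j\cosh\Theta_j+\sinh\Theta_j\\ \zeta_j\cosh\Theta_j-\sinh\Theta_j\end{pmatrix},\qquad \Theta_j=\frac{2\zeta_j(\tau+\lambda_j\xi)}{1-\zeta_j^2}+\frac{\mu_j+i\theta_j}{2},$$

with real positions μ_j and phases θ_j. The dressing method [2] gives the *N*-breather solution

$$\psi=e^{i\xi}-2i\sum_{j,l}\Phi_{j,1}(\Gamma^{-1})_{jl}\Phi_{l,2}^*,\qquad \Gamma_{lj}=\frac{\Phi_l^\dagger\Phi_j}{\lambda_j-\lambda_l^*}. \tag{2}$$

Eigenfunctions of the plane wave are mapped to those of ψ by D = D_N⋯D_1, where

$$D_j=I+(\beta_j-1)P_j,\qquad \beta_j=\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*},$$

and P_j is the orthogonal projector onto D_{j−1}(λ_j)⋯D_1(λ_j)Φ_j.

As in Ref. [4], a *collision* at the origin means that all μ_j = 0. It is *synchronized* if, in addition, σ_j = e^{iθ_j} = ±1 for all j. Then Φ_j(0,0) is proportional to (1, σ_j).

The *reference breather* ψ₀ is the one-breather solution with eigenvalue λ₀ = a₀ + ib₀, b₀ > 0, and Φ₀(0,0) = (1,1). It takes its maximal modulus 1 + 2b₀ at the origin. We allow λ₀ = i, the Peregrine breather.

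**Definition.** The solution ψ is a *ghost of order at least r* if, for some real γ,

$$\partial_\tau^n\psi(0,0)=e^{i\gamma}\,\partial_\tau^n\psi_0(0,0),\qquad n=0,\dots,r .$$

The case r = 0 is exact equality of heights. By Eq. (1), the mixed derivatives ∂_ξ^l∂_τ^n with 2l + n ≤ r then agree as well.

### b. Local spectral data

Let U_b be the matrix U of the plane wave. For large λ, put

$$L=\frac{DU_bD^{-1}}{\sqrt{\lambda^2+1}}=-iJ+\sum_{n\ge1}L_n\lambda^{-n}.$$

The matrix U_b satisfies the equations ∂_τU_b = [U_b, U_b] and ∂_ξU_b = [V_b, U_b] of the plane wave. Hence L_τ = [U, L], L_ξ = [V, L] and L² = −I.

Set Λ = 4 max(1, |λ₀|, …, |λ_N|). For a matrix Laurent series we use the submultiplicative norm ‖ΣF_nλ^n‖ = Σ|F_n|Λ^n, where |·| is the operator norm.

Part (i) of the next lemma is the standard high-energy expansion (compare Ref. [11]). Working on a large spectral circle is an idea from Ref. [12].

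**Lemma 1.** *Let L̃ belong to ψ̃ = e^{iγ}ψ₀, and let X = L − L̃.*

*(i) The τ-derivatives of ψ and ψ̃ agree at the origin up to order r if and only if X(0,0) = O(λ^{−r−2}).*

*(ii) Wherever the right-hand side is less than Λ,*

$$|\psi-\tilde\psi|\le\Lambda\,\|X(0,0)\|\,e^{18(\Lambda|\tau|+\Lambda^2|\xi|)}.$$

*Proof.* The relation ∂_τL_n = −i[J, L_{n+1}] + [Q, L_n] determines the off-diagonal part of L_{n+1}, and L² = −I determines its diagonal part. This gives L₁ = Q and L₂ = (i/2)J(Q_τ − Q²). By induction, L_{n+1} equals (iJ/2)^n∂_τ^nQ plus a universal polynomial in lower derivatives of Q. This proves (i).

These formulas also show that U = (λL)₊ and V = (λ²L)₊, where the subscript denotes the polynomial part. Therefore

$$X_\tau=[(\lambda L)_+,X]+[(\lambda X)_+,\tilde L],$$

and X_ξ obeys the same equation with λ² in place of λ.

The one-breather dressing matrix and its inverse have norm at most 1 + 2b₀/(Λ − |λ₀|) ≤ 5/3. Hence, at every point,

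$$\|\tilde L\|\le(5/3)^2\,(5/4)\,(15/16)^{-1/2}<4 .$$

As long as ‖X‖ ≤ 1, we have ‖L‖ ≤ 5, so ‖X_τ‖ ≤ 18Λ‖X‖ and ‖X_ξ‖ ≤ 18Λ²‖X‖. Apply Gronwall's inequality along the path (0,0) → (ξ,0) → (ξ,τ), and use |ψ − ψ̃| ≤ Λ‖X‖. ∎

**Lemma 2.** *For a synchronized collision, in the basis e_± = (1, ±1)/√2,*

$$L(0,0)=-i\begin{pmatrix}0&M\\1/M&0\end{pmatrix},\qquad M=\sqrt{\frac{\lambda-i}{\lambda+i}}\,\prod_{j=1}^N\beta_j^{\sigma_j}=\exp\Big(-2i\sum_{n\ge1}\frac{S_n}{n\lambda^n}\Big),$$

*where*

$$S_n=\tfrac12\operatorname{Im}i^n+\sum_{j=1}^N\sigma_j\operatorname{Im}\lambda_j^n. \tag{3}$$

*Changing the sign of ψ replaces M by 1/M.*

*Proof.* By induction on j, the projector P_j at the origin projects onto e_{σ_j}. Thus D(0,0) is diagonal in this basis. Its entries are the products of the β_j with σ_j = +1 and with σ_j = −1.

At the origin, U_b e₊ = −i(λ + i)e₋ and U_b e₋ = −i(λ − i)e₊. This gives the product formula, and expanding its logarithm gives Eq. (3). Changing the sign of ψ conjugates L by J, which exchanges e₊ and e₋. ∎

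The coefficient of 1/λ recovers the known signed sum [5,6]:

$$\psi(0,0)=1+2\sum_j\sigma_jb_j. \tag{4}$$

We write M₀ and S_n⁰ = ½ Im iⁿ + Im λ₀ⁿ for the data of ψ₀.

### c. Projection formula

Give power series in u the inner product ⟨f, g⟩ = Σf_m^*g_m. Let E be the span of

$$v_j(u)=\frac{\sinh\Theta_j+\zeta_ju\cosh\Theta_j}{1-\zeta_j^2u^2}=\sum_{m\ge0}\sinh^{(m)}(\Theta_j)\,(\zeta_ju)^m,\qquad j=1,\dots,N.$$

**Lemma 3.** *For any basis v_j of E, with Gram matrix G_{lj} = ⟨v_l, v_j⟩,*

$$\psi=e^{i\xi}(1-2K),\qquad K=\sum_{j,l}v_j(1)\,(G^{-1})_{jl}\,v_l(-1)^*. \tag{5}$$

*Proof.* For the basis above, Φ_j = (1 − ζ_j²)e^{iξJ/2}(v_j(1), −v_j(−1))ᵀ. Summing geometric series gives Φ_l^†Φ_j = 2(1 − ζ_l^{*2}ζ_j²)G_{lj}. Moreover,

$$\lambda_j-\lambda_l^*=\frac{2i(1-\zeta_l^{*2}\zeta_j^2)}{(1-\zeta_l^{*2})(1-\zeta_j^2)}.$$

Hence Γ_{lj} = −i(1 − ζ_l^{*2})G_{lj}(1 − ζ_j²), and Eq. (2) becomes Eq. (5). The expression K is invariant under a change of basis. ∎

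## 4. Results

### a. Ghost criterion and maximal order

**Theorem 1.**

*(a) A synchronized collision is a ghost of order at least r if and only if, for one sign s = ±1,*

$$S_n=sS_n^0,\qquad n=1,\dots,r+1. \tag{6}$$

*For any synchronized collision and either sign, put η = Σ_{n≥1} 2|S_n − sS_n⁰|/(nΛⁿ). Then*

$$|\psi-s\psi_0|\le8\Lambda(e^\eta-1)\,e^{18(\Lambda|\tau|+\Lambda^2|\xi|)} \tag{7}$$

*wherever the right-hand side is less than Λ.*

*(b) For arbitrary positions and phases, a ghost of order at least N + 1 is identically equal to e^{iγ}ψ₀.*

*(c) For every N ≥ 2 and every reference breather, some synchronized collision is a ghost of order exactly N.*

*Proof.* (a) By Eq. (4), ψ(0,0) is real, so e^{iγ} = s = ±1. By Lemmas 1 and 2, order at least r means M/M₀^s = 1 + O(λ^{−r−2}). This is Eq. (6).

Next, M = M₀^s e^g with ‖g‖ = η, and ‖M₀^{±1}‖ ≤ ‖L̃‖ ≤ 4. Thus ‖X(0,0)‖ ≤ 8(e^η − 1), and Lemma 1(ii) gives Eq. (7).

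(b) At the origin, tr X² = −4 − 2 tr(LL̃) is a rational function of λ. Its denominator divides

$$(\lambda^2+1)\prod_{j=0}^N(\lambda-\lambda_j)(\lambda-\lambda_j^*),$$

which has degree 2N + 4. If the order is at least N + 1, then tr X² = O(λ^{−2N−6}), so tr X² vanishes identically. For real λ, the dressing matrices are unitary and X is anti-Hermitian. Hence X(0,0) = 0, and Lemma 1(ii) gives ψ ≡ ψ̃.

(c) By Hermite interpolation at i, λ₀ and their conjugates, there is a real polynomial C of degree at most 3 with

$$C-i=(\lambda-i)(\lambda-\lambda_0)H$$

for some polynomial H. Put F = (λ + i)(λ − λ₀^*)λ^{N−2}. At the roots of F, the polynomial C is either real or equal to −i. So F and H are coprime. It follows that, for all but finitely many real c, the N roots ν_j of F + cH are simple and different from i.

Fix such a c ≠ 0 and let

$$A=(\lambda-i)(\lambda-\lambda_0)(F+cH)=(\lambda^2+1)(\lambda-\lambda_0)(\lambda-\lambda_0^*)\lambda^{N-2}+c(C-i).$$

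If Ā has the conjugate coefficients, then A − Ā = −2ic. Thus A and Ā have no common root. No ν_j is real or equal to −i, and no two are conjugate.

Choose σ_j = sign Im ν_j and λ_j = Re ν_j + i|Im ν_j|. These eigenvalues are admissible, and

$$MM_0=A/\bar A=1-2ic\,\lambda^{-N-2}+\dots$$

The order is therefore exactly N, with s = −1. ∎

### b. Breathers of equal amplitude

We now require the colliding breathers and the reference breather to have the same height 1 + 2b.

**Theorem 2.** *Let b₀ = b₁ = … = b_N = b, and consider synchronized collisions.*

*(a) The collision is a ghost if and only if Σσ_j = 1 or b(−1 − Σσ_j) = 1. For odd N, ghosts exist for every b. For even N, they exist exactly when b ∈ {1, 1/3, …, 1/(N − 1)}.*

*(b) Suppose b ∉ {1/2, 1/3, 1/4, …}. Then the order is at most ⌊N/2⌋.*

*(c) Let N be odd, or let N be even with b = 1 and a₀ ≠ 0. There is a ghost of order at least ⌊N/2⌋ with all |a_j| ≤ 2|a₀| + 4, so that Λ is bounded independently of N. For N ≥ 6 it satisfies*

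$$|\psi-(-1)^{N-1}\psi_0|\le6\Lambda\,2^{-N/2}\qquad\text{for}\quad\Lambda|\tau|+\Lambda^2|\xi|\le N/60. \tag{8}$$

*Proof.* (a) The case n = 1 of Eq. (6) reads ½ + bΣσ_j = s(½ + b). The sum Σσ_j takes the values −N, −N + 2, …, N.

(b) Two cases remain: s = 1 with N = 2k + 1, and s = −1 with b = 1 and N = 2k. Define multisets 𝒳 and 𝒴 as follows.

- For s = 1, let 𝒳 = {a_j : σ_j = 1} and 𝒴 = {a_j : σ_j = −1} ∪ {a₀}.
- For s = −1, let 𝒳 = {a_j : σ_j = 1} ∪ {a₀, 0} and 𝒴 = {a_j : σ_j = −1}.

By (a), each multiset has k + 1 elements. In both cases,

$$S_n-sS_n^0=\sum_{x\in\mathcal X}\operatorname{Im}(x+ib)^n-\sum_{y\in\mathcal Y}\operatorname{Im}(y+ib)^n .$$

The function Im(x + ib)ⁿ is a polynomial in x of degree exactly n − 1. So Eq. (6) is equivalent to

$$\sum_{x\in\mathcal X}x^m=\sum_{y\in\mathcal Y}y^m,\qquad m=0,\dots,r. \tag{9}$$

This is the Prouhet–Tarry–Escott system [13] over the reals. If r ≥ k + 1, Newton's identities force 𝒳 = 𝒴. For s = 1, two colliding breathers would then share an eigenvalue. For s = −1, one of them would have λ_j = i. Both are excluded, so r ≤ k.

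(c) We use the classical construction from polynomials that differ by a constant. Let T be the Chebyshev polynomial of degree k + 1. Take for 𝒳 the roots of T = 0 and for 𝒴 the roots of T = ½. These are 2k + 2 distinct points of [−1, 1]. By Newton's identities, they satisfy Eq. (9) with r = k, and so does any affine image.

For odd N, send one point of 𝒴 to a₀. Choose a scale factor in [1, 2] such that no other point is sent to 0. For even N, send the two extreme points of 𝒳, which are at least √2 apart, to 0 and a₀. In both cases the remaining points are admissible values of a_j, with |a_j| ≤ 2|a₀| + 4.

Finally, |S_n − sS_n⁰| ≤ (N + 2)(Λ/4)ⁿ, and these differences vanish for n ≤ k + 1. Since N + 2 ≤ 2(k + 2),

$$\eta\le4\sum_{n\ge k+2}4^{-n}=\tfrac13\,4^{-k}\le\tfrac23\,2^{-N}.$$

Hence 8(e^η − 1) ≤ 6·2^{−N}. In the stated region, the exponential in Eq. (7) is at most e^{0.3N} ≤ 2^{N/2}. This gives Eq. (8). ∎

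The pair of Ref. [4] has σ₁ = σ₂ = −1 and a₁ = −a₂. By Eq. (4), its central height is 4b − 1, against 1 + 2b for one breather. The experimental parameters R = 1.5 and α = 0.5 give b ≈ 0.951, and hence heights 2.80 and 2.90. The observed ghost is therefore approximate. It becomes exact on the curve (R + 1/R) cos α = 2, where it is a first-order ghost of the Peregrine breather. By Theorem 1(c), an asymmetric pair can reach second order.

### c. Absence of amplification on the whole plane

The preceding results concern a region around the collision point. We now exclude higher peaks everywhere, for eigenvalues close to i.

Fix κ₁, …, κ_N with Re κ_j > 0 and distinct arguments. Let μ_j = 0, fix the phases θ_j, and let ζ_j/ε → κ_j as ε → 0⁺. The breathers then have distinct limiting velocities tan(arg κ_j) and individual heights 3 + O(ε²). Define the Wronskian

$$W(z)=\operatorname{Wr}(f_1,\dots,f_N),\qquad f_j(z)=\sinh(\kappa_jz+i\theta_j/2),\qquad z\in\mathbb C .$$

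For rational solutions, Yang and Yang [14] showed that simple zeros of polynomial Wronskians mark Peregrine peaks. The function W plays the corresponding role here.

**Theorem 3.**

*(a) If W has no multiple zero, there is a constant C such that, for all small ε,*

$$\sup_{(\xi,\tau)\in\mathbb R^2}|\psi|\le3+C\varepsilon^2 .$$

*(b) This hypothesis holds in each of the following cases:*

1. *N = 2, for all κ and all phases except θ₁ = θ₂ = 0 (mod 2π);*
2. *any N, for almost every (κ, θ);*
3. *any N, for synchronized phases with Σσ_j ∈ {1, −2} and almost every κ.*

*(c) For the phases in case 3, ψ = (−1)^{N−1}ψ₀ + O(ε²) uniformly on compact sets, where ψ₀ is the Peregrine breather.*

For comparison, the in-phase collision reaches 2N + 1 + O(ε²), by Eq. (4).

*Proof of (a).* All estimates below are uniform in (ξ, τ).

*Step 1: two minors cannot both be small.* Put

$$y_j(m)=\Big(\frac{\zeta_j}{\varepsilon}\Big)^m\frac{\sinh^{(m)}\Theta_j}{\cosh\operatorname{Re}\Theta_j}=A_j\Big(\frac{\zeta_j}{\varepsilon}\Big)^m+B_j\Big(-\frac{\zeta_j}{\varepsilon}\Big)^m,\qquad|A_j|+|B_j|=1 .$$

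Then E is spanned by the series Y_j = Σ_m y_j(m)(εu)^m, and |y_j(m)| ≤ C^m. Let w_l be the determinant of the rows m = 0, …, N − 2 and m = N − 1 + l of the array y_j(m). We claim that |w₀| + |w₁| ≥ c > 0 for small ε.

Suppose not, and take a sequence of points with ε → 0 along which w₀ and w₁ tend to zero. After passing to a subsequence, the A_j and B_j converge. Let Ω(x) be the Wronskian of the limiting functions A_je^{κ_jx} + B_je^{−κ_jx}. Then Ω(0) = Ω′(0) = 0.

With z = 2ε(τ + iξ), we have Θ_j = κ_jz + iθ_j/2 + o(1)|z|. Along a further subsequence, one of two cases occurs.

- If z → z₀, then Ω(x) is a nonzero multiple of W(z₀ + x). This contradicts the hypothesis.
- If |z| → ∞ and z/|z| converges, then |Re Θ_j| → ∞ for all j except possibly one, say j = N, because the κ_j have distinct arguments. So A_jB_j = 0 in the limit for j < N. Vandermonde's formula gives Ω = e^{dx}(A′e^{κ_Nx} + B′e^{−κ_Nx}) with (A′, B′) ≠ (0,0). This function has no multiple zero, again a contradiction.

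*Step 2: a nearly orthonormal basis.* Remainders of series are measured by the sum of the moduli of their coefficients. This norm controls both inner products and values at u = ±1.

Apply Cramer's rule with the larger of the two minors. For each n ≤ N − 2, it gives a combination of the Y_j, with bounded coefficients, that equals (εu)ⁿ up to degree N − 2. Dividing by εⁿ yields elements of E of the form

$$g_n=u^n+O(\varepsilon^2)\quad(n\le N-3),\qquad g_{N-2}=u^{N-2}(1+t_1u)+O(\varepsilon^2),$$

with t₁ = O(ε).

The determinant with rows y(0), …, y(N − 2), Y equals Σ_l w_l(εu)^{N−1+l} and also belongs to E. Divide it by ε^{N−1}(|w₀|² + ε²|w₁|²)^{1/2}. By Step 1, the square root is at least a constant times ε. We obtain

$$h=u^{N-1}(p+qu+t_2u^2)+O(\varepsilon^2),\qquad|p|^2+|q|^2=1,\qquad t_2=O(\varepsilon).$$

These N elements have Gram matrix I + O(ε), so they form a basis of E.

*Step 3: the bound.* Insert this basis into Eq. (5) and expand in t₁ and t₂:

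$$(-1)^Ne^{-i\xi}\psi=F_0+F_1+O(\varepsilon^2),\qquad F_0=1-4|q|^2-4i\operatorname{Im}(pq^*).$$

Here F₁ is real-linear in (t₁, t₂), with coefficients that are smooth on the sphere |p|² + |q|² = 1.

At p = 0, the displayed polynomials are mutually orthogonal and have norms 1 + O(ε²). The last two contribute to K the amount

$$(-1)^N\big[(1+t_1)(1-t_1)^*+(q+t_2)(q-t_2)^*\big]+O(\varepsilon^2).$$

The linear part of this expression is purely imaginary. Hence Re F₁ = O(ε|p|) for all p. Also F₀ = −3 + O(|p|), and

$$|F_0|^2\le(1-4|q|^2)^2+16|p|^2|q|^2=9-8|p|^2 .$$

It follows that

$$|\psi|^2\le9-8|p|^2+O(\varepsilon|p|)+O(\varepsilon^2)\le9+O(\varepsilon^2).\qquad∎$$

*Proof of (b).* For N = 2, we have W = f₁f₂′ − f₁′f₂ and W′ = (κ₂² − κ₁²)f₁f₂. Since f_j and f_j′ never vanish together, a multiple zero requires f₁ = f₂ = 0. Then Re(κ₁z) = Re(κ₂z) = 0, so z = 0 and θ₁ = θ₂ = 0 (mod 2π). This proves case 1.

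Next fix any θ, and let W_n be the Wronskian of f₁, …, f_n. We show by induction that, for almost every κ, all nonzero zeros of W_n are simple. This is clear for n = 1.

By Crum's theorem [15], φ = W_n/W_{n−1} is a nontrivial solution of

$$\varphi''+2(\log W_{n-1})''\varphi=\kappa_n^2\varphi .$$

So W_n has no multiple zero at a point where W_{n−1} ≠ 0. At a simple zero z₀ ≠ 0 of W_{n−1}, expansion along the last column gives

$$2W_n(z_0)=P(\kappa_n)e^{\kappa_nz_0+i\theta_n/2}-P(-\kappa_n)e^{-\kappa_nz_0-i\theta_n/2}.$$

Here P is a polynomial with leading coefficient −W′_{n−1}(z₀) ≠ 0. As z₀ ≠ 0, this entire function of κ_n is not identically zero. There are countably many points z₀, so only countably many values of κ_n must be excluded. Fubini's theorem completes the induction.

It remains to consider z = 0. As a function of θ, W(0) is a trigonometric polynomial in the θ_j/2. Its top coefficient is a nonzero multiple of the Vandermonde determinant of the κ_j. So W(0) ≠ 0 for almost every θ, which proves case 2.

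In case 3, f_j = sinh κ_jz if σ_j = 1, and f_j is a multiple of cosh κ_jz if σ_j = −1. The determinant W′(0) contains the derivatives of orders 0, …, N − 2 and N. The condition on Σσ_j says that the number of odd orders equals the number of sinh columns. Thus W′(0) factors into two Vandermonde determinants in the κ_j², times nonzero factors, and it does not vanish. ∎

*Proof of (c).* Take λ₀ = i and s = (−1)^{N−1}. Then ½ + Σσ_j = 3s/2, so

$$S_n-sS_n^0=\sum_j\sigma_j\operatorname{Im}(\lambda_j^n-i^n).$$

Since λ_j − i = O(ε²), we get η = O(ε²), and Eq. (7) applies. ∎

## 5. Discussions

Equation (3) identifies the mechanism of ghost interaction. At the collision point, the background counts as half a breather with eigenvalue i. In an odd ghost with s = 1, breathers of opposite signs cancel each other and the background plays no part. In an even ghost, the background changes sign and thereby absorbs the contribution of one whole Peregrine breather. This is why the pair of Ref. [4] needs b close to 1.

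Ref. [4] attributes the effect to energy exchange with the background and notes that two solitons do not show it. The parity law refines this explanation. On zero background, Lemmas 1 and 2 hold with L = −iDJD⁻¹ and without the term ½ Im iⁿ. The proof of Theorem 2 then shows that synchronized solitons of equal amplitude form ghosts exactly when N is odd.

In summary, ghost interactions exist for every number of breathers, their maximal order is N, and near the Peregrine limit they generically produce no higher peak anywhere. The results have three limits. The bound ⌊N/2⌋ is proved only for synchronized phases and away from the resonant amplitudes b = 1/2, 1/3, …. The constant in Theorem 3 is not explicit, so that theorem does not certify a given experimental parameter set. Finally, losses and higher-order effects are not included. The three-breather ghost, which exists at every amplitude, is the natural next experimental test.
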